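\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{exmp}{Example}[section]
\DeclareMathOperator{\E}{E}
\newcommand{\EQ}{\operatorname{E}^Q}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{How Fast Does the Consumption of the Rich Grow?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ma and Toda (2021) show that in an income fluctuation problem with constant relative risk aversion $\gamma$, the ratio of consumption to wealth $a$ can converge to zero. We determine how consumption grows in that case. Discounting and returns define an exponent $p>1$ through a spectral equation. Consumption is of order $a$, $a/\log a$, or $a^{p/\gamma}$ according as $\gamma<p$, $\gamma=p$, or $\gamma>p$, and we obtain an asymptotic equivalent in each regime. The trichotomy is a special case of a two-sided estimate that holds for arbitrary utility functions: marginal utility is of order $a^{-p}$ if and only if $\int^\infty u'(c)^{1/p}\,dc<\infty$, under mild moment conditions. For regularly varying marginal utility, we also give a necessary and sufficient condition for the Ma--Toda formula for the asymptotic marginal propensity to consume.
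\end{abstract}

\section{Introduction}

In household data, consumption has a thinner upper tail than wealth (Gaillard et al., 2023; Hu, 2026). A model in which the rich consume a fixed positive share of their wealth cannot reproduce this pattern. Ma and Toda (2021) discovered that the share can vanish even with constant relative risk aversion (CRRA). They prove that the consumption rate $c(a,z)/a$, where $a$ is wealth and $z$ is a Markov state, has a positive limit if a certain irreducible matrix $K(1-\gamma)$ has spectral radius below 1, and tends to zero otherwise.

How much, then, do the rich consume? A zero limit is compatible with $a/\log a$, with $\sqrt a$, and with $\log a$, and these have very different implications for inequality.

In this paper we answer the question. Let $p$ solve $r(K(1-p))=1$, where $r$ denotes the spectral radius. With CRRA utility we show that
\begin{equation}\label{eq:tri}
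c(a,z)\sim\begin{cases}
\bar c(z)\,a, & (\gamma<p)\\
\kappa(z)\,a/\log a, & (\gamma=p)\\
C(z)\,a^{p/\gamma}. & (\gamma>p)
\end{cases}
\end{equation}
The first line is the theorem of Ma and Toda. In the second line, $\kappa$ is explicit. In the third, $C(z)$ becomes periodic in $\log a$ when returns lie on a lattice. The second line requires a logarithmic moment, and we also find the order of consumption when this moment is infinite, and when $K(1-\gamma)$ is reducible.

Homotheticity is not needed. For an \emph{arbitrary} utility function, define $c^*(a)$ by
\begin{equation}\label{eq:cstar}
a=\int_1^{c^*(a)}\left(\frac{u'(t)}{u'(c^*(a))}\right)^{1/p}dt.
\end{equation}
We prove that $u'(c(a,z))$ is of the same order as $u'(c^*(a))$, apart from an explicit term that matters only if very low returns coincide with very low income. We obtain exact asymptotics for every utility function with $\int^\infty u'(t)^{1/p}dt<\infty$, and for every marginal utility that is regularly varying with a negative index.

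To prove these results, we invert the Euler equation. At a given level of marginal utility, wealth is the sum of consumption and saving, and consumption is known. Integrating this identity against the Perron vector of $K(1-p)$ yields balance equations in which the unknown saving function cancels to first order. These give matching upper and lower bounds, and a compactness argument turns the bounds into limits.

The closest earlier work, besides Ma and Toda (2021), is Ma and Toda (2022). They allow regularly varying marginal utility, assume that nonzero returns are bounded away from zero, and identify the positive limit of $c(a,z)/a$ under the additional hypothesis that its limit inferior is positive. They verify this hypothesis in special cases. We show that it always holds in their setting, and we replace the bound on returns by a necessary and sufficient condition. Carroll (2004) and Ma, Song, and Toda (2025) discuss other situations with a vanishing marginal propensity to consume (MPC). Ma and Toda (2025) obtain a power law for consumption when wealth enters utility. There the exponent is a ratio of preference parameters and the mechanism is present with two periods, whereas ours depends on returns and requires an infinite horizon. We are not aware of an earlier result on the growth rate of consumption in the present model when the asymptotic MPC is zero.

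Several of our tools are borrowed. The change of measure is the exponential tilting of ruin theory (Asmussen, 2003). Finding a power law by integrating the error in a linear equation is the idea behind the implicit renewal theory of Goldie (1991). Beare and Toda (2022) use a similar spectral equation to determine Pareto exponents.

Section~\ref{sec:main} describes the model, states the results, and gives implications and examples. Section~\ref{sec:conc} lists what remains open. Proofs are in Appendices~\ref{app:A}--\ref{app:D}.

\section{Asymptotic growth of consumption functions}\label{sec:main}

\subsection{Income fluctuation problem}\label{sec:model}

We use the model of Ma and Toda (2021). Given initial wealth $a_0>0$ and $\beta_0=1$, an agent maximizes $\E_0\sum_{t\ge0}(\prod_{i=0}^t\beta_i)u(c_t)$ subject to
\[
a_{t+1}=R_{t+1}(a_t-c_t)+Y_{t+1},\qquad 0\le c_t\le a_t.
\]
The discount factor $\beta_t$, return $R_t$, and income $Y_t$ are nonnegative measurable functions of $(Z_{t-1},Z_t,\zeta_t)$. Here $\{Z_t\}$ is a Markov chain on a finite set $\ZZ$ with transition matrix $P$, and $\{\zeta_t\}$ is an independent sequence of i.i.d.\ shocks. We write $\hat Z,\beta,R,Y$ for next period's variables. The expectation $\E_z$ conditions on the current state, and $\E_{z,\hat z}$ on both states. Define
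\[
K_{z\hat z}(\theta)=P_{z\hat z}\E_{z,\hat z}\big[\beta R^\theta;\ \beta R>0\big]\in[0,\infty].
\]
Every expectation with a factor $\beta R^\theta$ is restricted in this way, and $0\cdot\infty=0$. All the matrices $K(\theta)$ have the same zero entries. A state $z'$ is \emph{reachable} from $z$ if $(K(1)^m)_{zz'}>0$ for some $m\ge0$. We set $r(K)=\infty$ if $K$ has an infinite entry.

The following two assumptions are in force throughout.

\begin{asmp}\label{a:u}
On $(0,\infty)$, $u'$ is continuous, positive, and strictly decreasing, with $u'(\infty)=0$.
\end{asmp}

\begin{asmp}\label{a:K}
The matrices $(P_{z\hat z}\E_{z,\hat z}\beta)$ and $K(1)$ have spectral radius less than 1. The variables $Y$, $\beta Y$, $u'(Y)$, and $\beta Ru'(Y)$ have finite expectation given any $(z,\hat z)$.
\end{asmp}

These are the assumptions of Ma and Toda (2022), together with $\E_{z,\hat z}\beta Y<\infty$. The last condition is automatic if $\beta$ is bounded, and is also imposed by Ma and Toda (2025).

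We take the following facts from Ma and Toda (2021, Theorem~2). Let $c_0(a,z)=a$, and let $c_{n+1}(a,z)$ be the unique $\xi\in[0,a]$ solving
\begin{equation}\label{eq:euler}
u'(\xi)=\min\Big\{\max\big\{\E_z\beta R\,u'(c_n(R(a-\xi)+Y,\hat Z)),\,u'(a)\big\},\,u'(0)\Big\}.
\end{equation}
Then $c_n$ decreases pointwise to the optimal consumption function $c$, which satisfies \eqref{eq:euler} with $c$ in place of $c_n$ and $c_{n+1}$. All these functions are continuous and increasing in $a$, and $M:=\sup_{a,z}[u'(c(a,z))-u'(a)]<\infty$.

As $a\to\infty$, $f\sim g$ means $f/g\to1$, and $f\asymp g$ means that $f/g$ eventually lies between two positive constants. A positive function $f$ is \emph{regularly varying} with index $\eta$ if $f(\lambda a)/f(a)\to\lambda^\eta$ for all $\lambda>0$, and \emph{slowly varying} if $\eta=0$. We use standard properties of such functions from Bingham, Goldie, and Teugels (1987, Sections 1.2 and 1.5).

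\subsection{Asymptotic linearity of consumption functions}

For $\gamma>0$ and $x\in[0,\infty]^\ZZ$, let
\[
(Fx)(z)=\big(1+(K(1-\gamma)x)(z)^{1/\gamma}\big)^\gamma.
\]
The iterates $F^n1$ increase to a fixed point $x^*\in[1,\infty]^\ZZ$. Ma and Toda (2021) show that $x^*$ is finite if and only if $r(K(1-\gamma))<1$, and that with CRRA utility
\begin{equation}\label{eq:MT}
\lim_{a\to\infty}\frac{c(a,z)}{a}=x^*(z)^{-1/\gamma}\quad\text{for all }z\in\ZZ.
\end{equation}
Our first theorem says exactly when this formula extends to regularly varying marginal utility.

\begin{thm}[Asymptotic linearity]\label{thm:lin}
Suppose $u'$ is regularly varying with index $-\gamma<0$. Then \eqref{eq:MT} holds if and only if
\begin{equation}\label{eq:B}
\lim_{a\to\infty}\frac{\E_z\beta R\,u'(Ra+Y)}{u'(a)}=\E_z\beta R^{1-\gamma}\quad\text{for every $z$ with }x^*(z)<\infty.
\end{equation}
\end{thm}

By dominated convergence, \eqref{eq:B} holds for CRRA utility, and also whenever $R\in\{0\}\cup[\delta,\infty)$ for some $\delta>0$. Hence the hypothesis $\liminf c(a,z)/a>0$ in Ma and Toda (2022, Theorem~2.6) can be deleted. Example~\ref{ex:B} shows that \eqref{eq:B} can fail when returns are not bounded below.

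\subsection{Growth rate of consumption functions}

The next assumption restricts only discounting and returns.

\begin{asmp}\label{a:C}
For some $p>0$, the matrix $K(1-p)$ is irreducible, $r(K(1-p))=1$, and $\E_z\beta R^{1-p}\log^+(1/R)<\infty$ for all $z$.
\end{asmp}

The function $\theta\mapsto\log r(K(1-\theta))$ is convex (Kingman, 1961), and it is negative at $\theta=0$ and $\theta=1$ by Assumption~\ref{a:K}. So $p$ is unique and $p>1$. Let $\ell$ and $v$ be positive left and right Perron vectors of $K(1-p)$, scaled so that $\pi(z):=\ell(z)v(z)$ sums to 1. Put
\[
\mu=\sum_z\ell(z)\E_z\big[\beta R^{1-p}\log(1/R)\,v(\hat Z)\big],\qquad
\omega=\sum_z\pi(z)v(z)^{-1/p},\qquad
\kappa(z)=\frac{\mu}{\omega}\,v(z)^{-1/p}.
\]
We show in Appendix~\ref{app:B} that $0<\mu<\infty$. Finally, define
\[
H(c)=\int_1^cu'(t)^{1/p}dt,\qquad J_z(a)=\E_z\big[\beta R\,u'(Ra+Y);\ Ra\le1\big],\qquad J=\max_zJ_z.
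\]
The function $H(c)/u'(c)^{1/p}$ increases continuously from $0$ to $\infty$ on $[1,\infty)$. Its inverse is the function $c^*$ in \eqref{eq:cstar}.

\begin{thm}[Order of marginal utility]\label{thm:order}
Suppose Assumption~\ref{a:C} holds. Then for any utility function and all $z$,
\[
u'(c(a,z))\asymp u'(c^*(a))+a^{-p}\int_0^ab^{p-1}J(b)\,db.
\]
\end{thm}

The second term records the risk of losing almost all wealth at once while earning almost nothing. Since $a^pu'(c^*(a))=H(c^*(a))^p$ is increasing, this term can be dropped if
\begin{equation}\label{eq:J}
\int_0^\infty b^{p-1}J(b)\,db<\infty.
\end{equation}
Condition \eqref{eq:J} holds if nonzero returns are bounded away from zero, because $J$ then vanishes eventually. It also holds if $u'(Y)$ is bounded, or if $Y$ is independent of $(\beta,R)$ given $(Z,\hat Z)$, because $J_z(a)$ is then at most a constant times $\E_z[\beta R;Ra\le1]$.

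Here is a heuristic explanation of $c^*$. Suppose $\beta$ and $R<1$ are constant, so that $\beta R=R^p$. The Euler equation gives $R^{-t}=(u'(c_t)/u'(c_0))^{1/p}$. Until consumption has fallen to the level of income, the budget constraint is roughly
\[
a\approx\sum_tR^{-t}c_t=\sum_tc_t\big(u'(c_t)/u'(c_0)\big)^{1/p},
\]
a discrete version of \eqref{eq:cstar}. When $H(\infty)<\infty$, the last terms dominate. The agent then saves mainly for the distant date at which wealth runs out.

To state exact limits, fix a state $1\in\ZZ$. Returns are \emph{arithmetic with span} $d>0$ if $d$ is the largest number such that, for every $t$, we have $\log(R_1\cdots R_t)\in d\mathbb Z$ almost surely on the event $\{Z_0=Z_t=1,\ \prod_{i=1}^t\beta_iR_i>0\}$. They are \emph{nonarithmetic} if there is no such $d$.

\begin{thm}[Exact asymptotics]\label{thm:exact}
Suppose Assumption~\ref{a:C} and \eqref{eq:J} hold.
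\begin{enumerate}
\item Let $u$ be any utility function with $H(\infty)<\infty$. If returns are nonarithmetic, there is $\Lambda\in(0,\infty)$ such that
\[
u'(c(a,z))\sim\Lambda v(z)a^{-p}\quad\text{for all }z.
\]
If they have span $d$, there are numbers $d_z$ and a $d$-periodic function $\Lambda$, bounded between positive constants, such that $a^pu'(c(a,z))\to\Lambda(x+d_z)v(z)$ along $a=e^{x+nd}$, $n\to\infty$, for all but countably many $x$.
\item If $H(\infty)=\infty$, then $a^pu'(c(a,z))\to\infty$. If moreover $u'$ is regularly varying with index $-p$, then, whether or not returns are arithmetic,
\[
c(a,z)\sim\kappa(z)c^*(a)\quad\text{for all }z.
\]
\item If $u'$ is regularly varying with index $-\gamma\in(-p,0)$, then $x^*$ is finite and \eqref{eq:MT} holds.
\end{enumerate}
\end{thm}

An index below $-p$ implies $H(\infty)<\infty$, so the three parts cover all negative indices. For CRRA utility we need neither Assumption~\ref{a:C} nor \eqref{eq:J} as a hypothesis. The next theorem covers the whole range $r(K(1-\gamma))\ge1$ in which the main theorem of Ma and Toda (2021, Theorem~3) gives $c(a,z)/a\to0$.

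\begin{thm}[Consumption with zero asymptotic MPC]\label{thm:crra}
Let $u'(c)=c^{-\gamma}$, and let $K(1-\gamma)$ be finite and irreducible. Put $m(x)=\sum_z\E_z\beta R^{1-\gamma}\min\{\log^+(1/R),x\}$.
\begin{enumerate}
\item If $r(K(1-\gamma))>1$, then Assumption~\ref{a:C} holds with some $p\in(1,\gamma)$, and
\[
c(a,z)\sim\big[\Lambda(\log a+d_z)\,v(z)\big]^{-1/\gamma}a^{p/\gamma}.
\]
The function $\Lambda$ is a positive constant if returns are nonarithmetic. It is positive, continuous, and $d$-periodic if they have span $d$.
\item If $r(K(1-\gamma))=1$ and $m(\infty)<\infty$, then Assumption~\ref{a:C} holds with $p=\gamma$, and $c(a,z)\sim\kappa(z)\,a/\log a$.
\item If $r(K(1-\gamma))=1$ and $m(\infty)=\infty$, then $c(a,z)\asymp a\,m(\log a)/\log a$.
\end{enumerate}
\end{thm}

The ratio $x/m(x)$ in (iii) is the familiar order of a renewal function with infinite mean (Erickson, 1973).

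We now drop irreducibility and the existence of a root $p$. Partition $\ZZ$ into \emph{blocks} of mutually reachable states, and let $K_j(\theta)$ be the corresponding diagonal blocks of $K(\theta)$. Define
\[
p_j=\sup\{\theta\ge0:r(K_j(1-\theta))<1\}\in[1,\infty],\qquad p(z)=\min\{p_j:\text{block $j$ is reachable from }z\}.
\]

\begin{thm}[Reducible matrices and heavy tails]\label{thm:complete}
\leavevmode
\begin{enumerate}
\item Suppose $\log u'(c)/\log c\to-\gamma\in(-\infty,0)$, and the entries of $K(1-\gamma)$ outside the diagonal blocks are finite. Suppose $J_z(a)=O(a^{-\theta})$ whenever $0<\theta<\gamma$ and $\E_z\beta R^{1-\theta}<\infty$. Then for all $z$,
\[
\lim_{a\to\infty}\frac{\log c(a,z)}{\log a}=\min\{1,\,p(z)/\gamma\}.
\]
\item Suppose $u'(c)=c^{-\gamma}$, $K(1-\gamma)$ is finite, and $x^*(z)=\infty$, so that $p:=p(z)\le\gamma$. If $p=\gamma$, suppose also that $m(\infty)<\infty$. Call block $j$ \emph{critical} if $r(K_j(1-p))=1$. Let $n\ge1$ be the largest number of critical blocks met by a path from $z$ along positive entries of $K(1)$. Then
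\[
c(a,z)\asymp\begin{cases}a^{p/\gamma}(\log a)^{-(n-1)/\gamma},&(p<\gamma)\\ a\,(\log a)^{-1-(n-1)/\gamma}.&(p=\gamma)\end{cases}
\]
\end{enumerate}
\end{thm}

The condition on $J_z$ in (i) holds in each of the three cases listed after \eqref{eq:J}. It also holds under the hypotheses of (ii), because then
\begin{equation}\label{eq:Jcrra}
J_z(a)\le a^{-\gamma}\E_z\big[\beta R^{1-\gamma};\ Ra\le1\big].
\end{equation}

\subsection{Implications of sublinear consumption}

Ma and Toda (2021) observe that asymptotic MPCs do not depend on income. The same is true of the constant $\kappa(z)$. In the power regime, however, income matters at leading order, however rich the agent is.

\begin{cor}[Relevance of income]
In Theorem~\ref{thm:crra}(i) with nonarithmetic returns, replacing $Y$ by $\lambda Y$, where $\lambda>0$, multiplies $\lim_{a\to\infty}c(a,z)/a^{p/\gamma}$ by $\lambda^{1-p/\gamma}$.
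\end{cor}

\begin{proof}
By homogeneity of the Euler equation, the new consumption function is $\lambda c(a/\lambda,z)$.
\end{proof}

\begin{cor}[Consumption inequality]
In Theorem~\ref{thm:crra}(i), let $(a,Z)$ have any joint distribution with $\log\Pr(a>x)/\log x\to-\alpha\in(-\infty,0)$. Then $\log\Pr(c(a,Z)>x)/\log x\to-\alpha\gamma/p$.
\end{cor}

\begin{proof}
For large $a$, $c(a,z)$ lies between two constant multiples of $a^{p/\gamma}$, uniformly in $z$.
\end{proof}

Thus homothetic preferences can give consumption a strictly thinner tail than wealth.

\subsection{Examples}

\begin{exmp}
Let there be one state, with $\beta=e^{-\delta}$, $\log R\sim N(\nu-\sigma^2/2,\sigma^2)$, $\sigma>0$, $\delta>\max\{0,\nu\}$, and $Y$ independent of $R$. The equation $\E\beta R^{1-p}=1$ is quadratic in $p$, and
\[
\mu=\sqrt{(\nu-\sigma^2/2)^2+2\delta\sigma^2},\qquad p=\frac{\nu+\sigma^2/2+\mu}{\sigma^2}.
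\]
If $(\delta,\nu,\sigma)=(0.04,0.03,0.2)$, then $p\approx2.69$. With $\gamma=4$, consumption grows like $a^{0.67}$. With $\gamma=p$, we have $c(a)\sim\mu a/\log a$. With exponential utility, $u'(c)=e^{-c}$, Theorem~\ref{thm:exact}(i) shows that $c(a)-p\log a$ converges.
\end{exmp}

\begin{exmp}
The periodic factor need not be constant. Let $u'(c)=c^{-\gamma}$, $Y=1$, $0<R<1$ constant, and $\beta=R^{p-1}$ with $1<p<\gamma$. Put $q=R^{p/\gamma}$. The wealth $a(c)$ at which the agent consumes $c$ satisfies $a(c)=c+(a(qc)-1)^+/R$. Hence $a(c)=c$ for $c\le1/q$, and by induction $a(c)$ is affine on each interval $[q^{-n},q^{-n-1}]$. Such a function is not asymptotic to a multiple of the strictly convex function $c^{\gamma/p}$.
\end{exmp}

\begin{exmp}\label{ex:B}
Let there be one state, with $Y=1$ and $u'(c)=c^{-2}(\log(e+c))^{-3}$. Let $R$ have density proportional to $(\log t)^{-2}$ on $(0,1/e)$, and take a constant $\beta<1/\E R^{-1}$. Then $\gamma=2$ and $r(K(1-\gamma))<1$. Nevertheless,
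\[
u'(c(a))\ge\E\beta Ru'(Ra+1)\ge\beta u'(2)\E[R;Ra\le1]\asymp a^{-2}(\log a)^{-2}.
\]
So \eqref{eq:B} fails, and $c(a)/a\to0$.
\end{exmp}

\section{Concluding remarks}\label{sec:conc}

We have determined how consumption grows when the asymptotic MPC is zero, and shown that one formula describes marginal utility for all preferences. Three questions are left open. The constant $\Lambda$ depends on the solution at all wealth levels, and we have no closed form for it. In Theorems~\ref{thm:crra}(iii) and \ref{thm:complete}(ii) we obtain the order of consumption but not a limit. When returns are so heavy-tailed that $r(K(1-\theta))$ jumps from below 1 to infinity at some $\theta<\gamma$, we obtain only the growth exponent.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Asmussen, S. (2003). \emph{Applied Probability and Queues}, second edition. Springer.
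\item Beare, B.~K., and A.~A. Toda (2022). Determination of Pareto exponents in economic models driven by Markov multiplicative processes. \emph{Econometrica} 90, 1811--1833.
\item Bingham, N.~H., C.~M. Goldie, and J.~L. Teugels (1987). \emph{Regular Variation}. Cambridge University Press.
\item Carroll, C.~D. (2004). Theoretical foundations of buffer stock saving. NBER Working Paper 10867, and later revisions.
\item Choquet, G., and J. Deny (1960). Sur l'\'equation de convolution $\mu=\mu*\sigma$. \emph{C. R. Acad. Sci. Paris} 250, 799--801.
\item Erickson, K.~B. (1973). The strong law of large numbers when the mean is undefined. \emph{Transactions of the American Mathematical Society} 185, 371--381.
\item Gaillard, A., C. Hellwig, P. Wangner, and N. Werquin (2023). Consumption, wealth, and income inequality: A tale of tails. TSE Working Paper 1493.
\item Goldie, C.~M. (1991). Implicit renewal theory and tails of solutions of random equations. \emph{Annals of Applied Probability} 1, 126--166.
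\item Hu, S. (2026). Consumption and wealth tails in heterogeneous-agent models: The Pareto trap. arXiv:2611.38845.
\item Kingman, J.~F.~C. (1961). A convexity property of positive matrices. \emph{Quarterly Journal of Mathematics} 12, 283--284.
\item Ma, Q., X. Song, and A.~A. Toda (2025). A theory of saving under risk preference dynamics. arXiv:2511.03142.
\item Ma, Q., and A.~A. Toda (2021). A theory of the saving rate of the rich. \emph{Journal of Economic Theory} 192, 105193. arXiv:2005.02379.
\item Ma, Q., and A.~A. Toda (2022). Asymptotic linearity of consumption functions and computational efficiency. \emph{Journal of Mathematical Economics} 98, 102562. Theorem numbers refer to arXiv:2002.09108.
\item Ma, Q., and A.~A. Toda (2025). Wealth preferences and the upper tail of consumption. arXiv:2509.12195.
\end{list}}

\appendix

\section{Preliminaries and asymptotic linearity}\label{app:A}

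The letter $C$ denotes positive constants that may change from line to line. Put
\[
h(a,z)=u'(c(a,z)),\qquad k(s,z)=\E_z\beta R\,h(Rs+Y,\hat Z),
\]
with $h(0,z)=u'(0)$, and define $h_n,k_n$ from $c_n$ in the same way. These functions decrease in their first argument, $k$ is bounded, and $u'\le h_n\le h\le u'+M$. Writing $c=c(a,z)$, the Euler equation gives
\begin{equation}\label{eq:E}
h(a,z)\ge\min\{k(a-c,z),u'(0)\},\qquad h(a,z)\le k(a-c,z)\quad\text{if }c<a.
\end{equation}
The same relations connect $h_{n+1}$, $c_{n+1}$, and $k_n$. For $0<y<u'(0)$, let $I(y)=(u')^{-1}(y)$. Let $A(y,z)$ and $S(y,z)$ be the lengths of the intervals $\{a>0:h(a,z)>y\}$ and $\{s>0:k(s,z)>y\}$.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item $h(a,z)\to0$ and $k(a,z)\to0$ as $a\to\infty$. Hence $h(a,z)\ge k(a-c,z)\ge k(a,z)$ for large $a$.
\item $A(y,z)=S(y,z)+I(y)$.
\item If $K_{zz'}(1)>0$, there are $\delta>0$ and $L\ge1$ such that $\E_z[\beta Rh(Ra+Y,\hat Z);\hat Z=z']\ge\delta h(La,z')$ for $a\ge1$. If $z'$ is reachable from $z$, there are such constants with $h(a,z)\ge\delta h(La,z')$ for $a\ge1$.
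\item If $u'(c)=c^{-\gamma}$, then $a^\gamma h(a,z)$ and $a^\gamma k(a,z)$ increase in $a$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By dominated convergence, $k(\infty,\cdot)=K(1)h(\infty,\cdot)$. If $h(\infty,z)>0$, then $c(\cdot,z)$ is bounded, and \eqref{eq:E} gives $h(\infty,z)\le k(\infty,z)$. Thus $h(\infty,\cdot)\le K(1)h(\infty,\cdot)$. Since $r(K(1))<1$, both limits vanish.

(ii) If $a<I(y)$, then $h(a,z)\ge u'(a)>y$. Let $a>I(y)$. If $h(a,z)>y$, then $c<I(y)<a$, so $y<k(a-c,z)\le k(a-I(y),z)$. If $h(a,z)\le y$, then $c\ge I(y)$, so $y\ge k(a-c,z)\ge k(a-I(y),z)$. Hence $h(a,z)>y$ if and only if $k(a-I(y),z)>y$.

(iii) Choose $L$ with $\delta:=\E_z[\beta R;\hat Z=z',R+Y\le L]>0$. This gives the first claim. By \eqref{eq:E} and $h\le u'(0)$, we get $h(a,z)\ge\min\{\delta,1\}h(La,z')$. Iterate along a path.

(iv) Let $\lambda\ge1$, and suppose $h_n(\lambda a,z)\ge\lambda^{-\gamma}h_n(a,z)$ for all $(a,z)$, as is true for $n=0$. Since $R\lambda s+Y\le\lambda(Rs+Y)$, the same inequality holds for $k_n$. Let $\xi=c_{n+1}(a,z)$ and $\xi'=c_{n+1}(\lambda a,z)$. If $\xi'>\lambda\xi$, then $\xi<a$ and
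\[
\xi'^{-\gamma}\ge k_n(\lambda(a-\xi),z)\ge\lambda^{-\gamma}k_n(a-\xi,z)\ge(\lambda\xi)^{-\gamma},
\]
a contradiction. Now let $n\to\infty$.
\end{proof}

The next lemma needs an inequality only at high wealth. This is what removes the extra hypothesis in Ma and Toda (2022).

\begin{lem}\label{lem:comp}
Let $\BB\subset\ZZ$. Let $\phi:(0,\infty)\times\BB\to(0,\infty)$ be decreasing in $a$, with $u'\le C\phi$ for $a\le1$. Suppose there are $\eps,\rho\in(0,1)$ such that, with $\hat a=(1-\eps)Ra+Y$, for all $z\in\BB$ and large $a$,
\[
\E_z[\beta R\phi(\hat a,\hat Z);\hat Z\in\BB]\le\rho\phi(a,z),\qquad
u'(\eps a)+\E_z[\beta Rh(\hat a,\hat Z);\hat Z\notin\BB]\le C\phi(a,z).
\]
Then $h/\phi$ is bounded on $(0,\infty)\times\BB$.
\end{lem}

\begin{proof}
Let the two inequalities hold for $a>a_1$ with constant $C_1$. Choose $C_2\ge C_1/(1-\rho)$ so that $u'+M\le C_2\phi$ for $a\le a_1$. We show by induction that $h_n\le C_2\phi$ on $\BB$. This is clear for $n=0$, and for $a\le a_1$. Let $a>a_1$ and $\xi=c_{n+1}(a,z)$. If $\xi\ge\eps a$, then $h_{n+1}(a,z)\le u'(\eps a)\le C_2\phi(a,z)$. Otherwise
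\[
h_{n+1}(a,z)\le k_n((1-\eps)a,z)\le(\rho C_2+C_1)\phi(a,z)\le C_2\phi(a,z).
\]
Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Write $K=K(1-\gamma)$. Let $\underline x(z)$ and $\overline x(z)$ be the lower and upper limits of $h(a,z)/u'(a)$. If $c(a,z)/a\to t\in[0,1]$ along a sequence, then $h(a,z)/u'(a)\to t^{-\gamma}$ along it. So \eqref{eq:MT} is equivalent to $\underline x=\overline x=x^*$.

\emph{Step 1: $\underline x\ge x^*$.} This is the Fatou argument of Ma and Toda (2021, 2022). Suppose $\underline x(z)<\infty$, and take a sequence along which $c(a,z)/a\to t=\underline x(z)^{-1/\gamma}$. For $\eps>0$, eventually $h(a,z)\ge k((1-t+\eps)a,z)$. Fatou's lemma gives $t^{-\gamma}\ge(1-t+\eps)^{-\gamma}(K\underline x)(z)$. Letting $\eps\downarrow0$ yields $\underline x(z)\ge(F\underline x)(z)$. Since $\underline x\ge1$ and $F$ is monotone, $\underline x\ge x^*$.

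\emph{Step 2: sufficiency.} Let $\BB=\{z:x^*(z)<\infty\}$. On $\BB$ we have $Kx^*<Fx^*=x^*$, so no other state is reachable from $\BB$. For $z\in\BB$, the variables $X_s=\beta Ru'(Rs+Y)/u'(s)$ converge almost surely to $\beta R^{1-\gamma}$ as $s\to\infty$. By \eqref{eq:B} and Scheff\'e's lemma, they converge in $L^1$. Therefore Lemma~\ref{lem:comp} applies to $\phi(a,z)=x^*(z)u'(a)$ with small $\eps$, and $h\le Cu'$ on $\BB$. Fatou's lemma, applied to $CX_s-\beta Rh(Rs+Y,\hat Z)/u'(s)\ge0$, now gives
\[
\limsup_{s\to\infty}k(s,z)/u'(s)\le(K\overline x)(z).
\]
Take a sequence along which $c(a,z)/a\to t=\overline x(z)^{-1/\gamma}>0$. If $t<1$, then \eqref{eq:E} gives $t^{-\gamma}\le(1-t)^{-\gamma}(K\overline x)(z)$, that is, $\overline x(z)\le(F\overline x)(z)$. This is trivial if $t=1$. If $\lambda=\max_\BB\overline x/x^*$ exceeded 1, then on $\BB$ we would have $\overline x\le F(\lambda x^*)<\lambda Fx^*=\lambda x^*$, which is impossible. Hence $\overline x\le x^*$.

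\emph{Step 3: necessity.} Assume \eqref{eq:MT} and let $z\in\BB$. If $x^*(z)=1$, then $\beta R=0$ almost surely and \eqref{eq:B} is trivial. Otherwise put $t=x^*(z)^{-1/\gamma}<1$. Saving $a-c(a,z)\sim(1-t)a$ takes all large values, and $h(a,z)=k(a-c,z)$ for large $a$. So $k(s,z)/u'(s)\to(1-t)^\gamma x^*(z)=(Kx^*)(z)$. Thus the variables $\beta Rh(Rs+Y,\hat Z)/u'(s)$ converge to $\beta R^{1-\gamma}x^*(\hat Z)$ almost surely, and their means converge to its mean. They dominate $X_s$, so \eqref{eq:B} follows from the generalized dominated convergence theorem.
\end{proof}

\section{Order of marginal utility}\label{app:B}

We work on a single block, which will also serve for Theorem~\ref{thm:complete}. Let $\BB$ be a block whose matrix satisfies $r(K_\BB(1-p))=1$, so that $p>1$. Define $\ell,v,\pi$ from $K_\BB(1-p)$. States $z$ range over $\BB$, and $\ind_\BB$ is the indicator of $\{\hat Z\in\BB\}$. The formula
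\[
\EQ_z[X]=\E_z\big[\beta R^{1-p}v(\hat Z)\ind_\BB X\big]/v(z)
\]
defines a new transition law $Q$ for $(\hat Z,\zeta)$. Under $Q$, the chain is irreducible with stationary distribution $\pi$, and $R>0$. With $\Pi_t=R_1\cdots R_t$,
\begin{equation}\label{eq:geom}
\EQ_z\Pi_t^p=(K_\BB(1)^tv)(z)/v(z)\le C\rho_0^t\quad\text{for some }\rho_0<1.
\end{equation}
In particular, $\EQ_zR^p<\infty$ and $\Pi_t\to0$ $Q$-almost surely. By considering whether $R^{1-p}$ exceeds $\sqrt Y$, we see that for $x\in(0,\infty]$,
\begin{equation}\label{eq:logY}
R^{1-p}\min\{\log^+Y,x\}\le Y+2pR^{1-p}\min\{\log^+(1/R),x\}.
\end{equation}
We say that the \emph{moment condition} holds if $\EQ_\pi\log^+(1/R)<\infty$. In that case $\EQ_\pi\log^+Y<\infty$ by \eqref{eq:logY}. Also $\mu=-\EQ_\pi\log R$ is finite, and it is positive by \eqref{eq:geom} and Jensen's inequality.

Define
\[
N_z(a)=\E_z\big[\beta Ru'(Ra+Y)\ind_\BB;\ Ra\le1\big]+\E_z\big[\beta Rh(Ra+Y,\hat Z);\ \hat Z\notin\BB\big],
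\]
and put $N=\max_zN_z$ and $\cN(X)=\int_0^Xa^{p-1}N(a)\,da$. The function $N$ is bounded and decreases to zero, since $N_z\le k(\cdot,z)$. If $\BB=\ZZ$, then $N=J$.

Let $y_0=u'(1)$, $\tilde h=\min\{h,y_0\}$, and $\tilde k=\min\{k,y_0\}$. By \eqref{eq:E}, $\tilde k\le\tilde h$. Set
\[
W(a,z)=a\big(\tilde h(a,z)/v(z)\big)^{1/p},\qquad V(a,z)=a\big(\tilde k(a,z)/v(z)\big)^{1/p},\qquad \bar W=\max_zW(\cdot,z).
\]
Then $V\le W\le Ca$, and $W/a$ decreases in $a$. Finally, let
\[
f(c)=c\,u'(c)^{1/p},\qquad G(a)=H(c^*(a))=a\,u'(c^*(a))^{1/p}.
\]
Fubini's theorem gives, for $0<y\le y_0$,
\begin{equation}\label{eq:IH}
\int_y^{y_0}I(t)\,d(t^{1/p})=y_0^{1/p}+H(I(y))-f(I(y)).
\end{equation}

\subsection{Balance equations}

We first isolate the effect of low wealth next period:
\begin{equation}\label{eq:dec}
\tilde k(a,z)=\E_z\big[\beta R\tilde h(Ra+Y,\hat Z)\ind_\BB\big]+N_z(a)+\delta_z(a),\qquad\int_0^\infty a^{p-1}|\delta_z(a)|\,da<\infty.
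\end{equation}
To see this, note that all terms are bounded, and that $\tilde k=k$ for large $a$. Choose $a_1\ge1$ with $h(a_1,\cdot)\le y_0$. The difference between $(h(Ra+Y,\hat Z)-y_0)^+$ and $u'(Ra+Y)\ind_{\{Ra\le1\}}$ is at most $(M+y_0)\ind_{\{Ra\le a_1\}}$ in absolute value. So $|\delta_z(a)|\le C\E_z[\beta R\ind_\BB;Ra\le a_1]$ for large $a$. This is integrable against $a^{p-1}da$ because $K_\BB(1-p)$ is finite.

For $j\in\{1,p\}$, let $W_Y=Ra\big(\tilde h(Ra+Y,\hat Z)/v(\hat Z)\big)^{1/p}$ and define
\[
\Delta_j(a,z)=W(a,z)^j-\EQ_zW(Ra,\hat Z)^j,\qquad e_j(a,z)=\EQ_z\big[W(Ra,\hat Z)^j-W_Y^j\big]\ge0.
\]
Multiplying \eqref{eq:dec} by $a^p/v(z)$ gives
\begin{equation}\label{eq:Delta}
\Delta_p=(W^p-V^p)-e_p+a^p(N_z+\delta_z)/v(z).
\end{equation}
For large $a$ we have $V^p\ge\EQ_zW_Y^p$. Hence $\Delta_1\ge(W-V)-e_1$ by Jensen's inequality.

Let $\Phi_j(X)$, $\Gamma_j(X)$, and $\cE_j(X)$ be the results of applying $\sum_z\pi(z)\int_0^X(\cdot)\,da/a$ to $\Delta_j$, $W^j-V^j$, and $e_j$, respectively. These integrals converge because the integrands are $O(a^j)$. We obtain the balance equations
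\begin{align}
\Phi_p(X)&=\Gamma_p(X)-\cE_p(X)+\sum_z\ell(z)\int_0^Xa^{p-1}N_z(a)\,da+O(1),\label{eq:balp}\\
\Phi_1(X)&\ge\Gamma_1(X)-\cE_1(X)-O(1).\label{eq:bal1}
\end{align}

\begin{lem}\label{lem:terms}
Let $j\in\{1,p\}$ and $q(b)=\EQ_\pi\min\{1,Y/b\}$. For large $X$,
\begin{align}
\Phi_j(X)&=\EQ_\pi\int_{RX}^XW(b,\hat Z)^j\,\frac{db}{b},\label{eq:Phi}\\
\Gamma_j(X)&=\sum_z\frac{\pi(z)}{j\,v(z)^{j/p}}\int_0^{y_0}\big[\min\{A(t,z),X\}^j-\min\{S(t,z),X\}^j\big]\,d(t^{j/p}),\label{eq:Gam}\\
\Gamma_1(X)&\ge\sum_z\pi(z)v(z)^{-1/p}\big[H(c(X,z))-f(c(X,z))\big],\label{eq:Gam1}\\
\cE_j(X)&\le p\int_0^Xq(b)\bar W(b)^j\,\frac{db}{b}+o\big(\bar W(X)^j\big).\label{eq:inc}
\end{align}
\end{lem}

\begin{proof}
Equation \eqref{eq:Phi} follows from the substitution $b=Ra$ and the stationarity of $\pi$. Equation \eqref{eq:Gam} follows by integrating over level sets. For $t\ge h(X,z)$ we have $A(t,z)\le X$, so for $j=1$ the integrand in \eqref{eq:Gam} equals $I(t)$ by Lemma~\ref{lem:basic}(ii). It is nonnegative for all $t$. Thus \eqref{eq:IH} gives \eqref{eq:Gam1}.

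To prove \eqref{eq:inc}, write $\eta(b)=(W(b,\hat Z)/b)^j$, a decreasing function. Then
\[
\cE_j(X)=\EQ_\pi\int_0^{RX}b^{j-1}[\eta(b)-\eta(b+Y)]\,db.
\]
The part with $b\le X$ is at most
\[
\int_0^X\big[b^{j-1}-(b-Y)^{j-1}\ind_{\{b>Y\}}\big]\eta(b)\,db\le p\int_0^X\min\{1,Y/b\}\bar W(b)^j\,\frac{db}{b}.
\]
If $R>1$, the part with $X<b\le RX$ is at most
\[
(RX)^{j-1}\min\{Y,RX\}\eta(X)\le R^j\min\{1,Y/(RX)\}\bar W(X)^j.
\]
Its expectation is $o(\bar W(X)^j)$ by dominated convergence.
\end{proof}

\subsection{Upper and lower bounds}

\begin{lem}\label{lem:harnack}
Under the moment condition, $W(\lambda a,z')\le C\max\{1,\lambda\}W(a,z)$ for all $a\ge1$, $\lambda>0$, and $z,z'\in\BB$. In particular, $W$ is bounded away from zero for $a\ge1$.
\end{lem}

\begin{proof}
Let $a>X$, where $X$ is so large that $h\ge k$ on $[X,\infty)$. Define
\[
b_t=a\Pi_t\Big(1+\sum_{i=1}^t\frac{Y_i}{a\Pi_i}\Big),\qquad\tau=\min\{t:a\Pi_t\le X\}.
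\]
Then $b_{t+1}=R_{t+1}b_t+Y_{t+1}$, $b_t>X$ for $t<\tau$, and $\tau<\infty$ $Q$-almost surely. Since $h\ge k$, the process $\Pi_t^ph(b_t,Z_t)/v(Z_t)$ stopped at $\tau$ is a nonnegative $Q$-supermartingale. Hence
\begin{equation}\label{eq:stop}
h(a,z)/v(z)\ge\EQ_z\big[\Pi_\tau^p\,h(b_\tau,Z_\tau)/v(Z_\tau)\big].
\end{equation}
By \eqref{eq:geom}, $\sum_tQ_z(\Pi_t\ge e^{-1})<\infty$. By the strong Markov property, the expected number of visits of $\log\Pi_t$ to any unit interval is therefore at most a constant $C_0$. Conditioning on each time $t<\tau$, and grouping these times by the interval $(Xe^n,Xe^{n+1}]$ that contains $a\Pi_t$, we get
\begin{align*}
Q_z(a\Pi_\tau<\delta X)&\le C_0\sum_{n\ge0}\max_{z'}Q_{z'}(R<\delta e^{-n}),\\
Q_z(b_\tau>2X)\le\EQ_z\sum_{i=1}^\tau\min\Big\{1,\frac{Y_i}{a\Pi_i}\Big\}&\le C_0\sum_{n\ge0}\max_{z'}\EQ_{z'}\min\Big\{1,\frac{Y}{RXe^n}\Big\}.
\end{align*}
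Both $\log^+(1/R)$ and $\log^+Y$ are $Q$-integrable. So both bounds are at most $1/3$ for a small fixed $\delta$ and all large $X$. Then \eqref{eq:stop} and Lemma~\ref{lem:basic}(iii) give
\[
Ca^ph(a,z)\ge X^p\min_{z''\in\BB}h(2X,z'')\ge C^{-1}X^ph(2LX,z').
\]
Taking $b=2LX$, we conclude that $W(b,z')\le CW(a,z)$ whenever $b_0\le b\le a$, for some $b_0$. With $b=b_0$, this bounds $W$ away from zero on $[1,\infty)$. Since $W$ is bounded on $(0,b_0]$, the claim follows for $\lambda\le1$. For $\lambda>1$, use $W(\lambda a,z')\le\lambda W(a,z')$.
\end{proof}

Under the moment condition we have $\int_1^\infty q(b)\,db/b<\infty$. Lemmas~\ref{lem:terms} and \ref{lem:harnack} therefore imply, for large $X$,
\begin{equation}\label{eq:small}
|\Phi_j(X)|+\cE_j(X)\le C\bar W(X)^j,\qquad\text{and}\qquad\cE_j(X)=o(\bar W(X)^j)\quad\text{if }\bar W\to\infty.
\end{equation}

Theorem~\ref{thm:order} is the case $\BB=\ZZ$ of the following proposition.

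\begin{prop}\label{prop:order}
Under the moment condition, $a^ph(a,z)\asymp G(a)^p+\cN(a)$ for all $z\in\BB$.
\end{prop}

\begin{proof}
\emph{Lower bound.} Since $\Gamma_p\ge0$, \eqref{eq:balp}, \eqref{eq:small}, and Lemma~\ref{lem:harnack} give $\cN(X)\le CW(X,z)^p$. Similarly, \eqref{eq:bal1} gives $\Gamma_1(X)\le C\bar W(X)$. As $c(X,z)\le X$, we also have $f(c(X,z))\le C\bar W(X)$. So \eqref{eq:Gam1} yields
\[
H(c(X,z))\le C_1X\,u'(c(X,z))^{1/p}
\]
for some $C_1\ge1$. This means that $c(X,z)\le c^*(C_1X)$. Since $G$ is increasing, $X^ph(X,z)\ge C_1^{-p}G(C_1X)^p\ge C_1^{-p}G(X)^p$.

\emph{Upper bound.} Let $w$ be a small multiple of $\sum_{n\ge0}K_\BB(1)^n1$. Then $0<w\le1$, and $K_\BB(1)w+\eps\le\rho w$ for some $\eps,\rho\in(0,1)$. For $0<y\le y_0$, put
\[
D(y)=\sum_z\ell(z)\int_0^\infty pa^{p-1}\big(\tilde h(a,z)-yw(z)\big)^+da=\sum_z\ell(z)\int_{yw(z)}^{y_0}A(t,z)^p\,dt<\infty.
\]
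By \eqref{eq:dec},
\[
\big(\tilde k(a,z)-\rho yw(z)\big)^+\le\E_z\Big[\beta R\big(\tilde h(Ra,\hat Z)-yw(\hat Z)\big)^+\ind_\BB\Big]+(N(a)-\eps y)^++|\delta_z(a)|.
\]
Fix $X$, and suppose $\eps y\ge N(X)$, so that the middle term vanishes for $a\ge X$. Multiply by $p\ell(z)a^{p-1}$, integrate over $a$, and sum over $z$. Because $\ell$ is a left eigenvector of $K_\BB(1-p)$, the first term on the right contributes exactly $D(y)$. Thus
\[
\sum_z\ell(z)\int_{\rho yw(z)}^{y_0}S(t,z)^p\,dt\le D(y)+C(1+\cN(X)).
\]
By Lemma~\ref{lem:basic}(ii), $A^p-S^p\le pA^{p-1}I$. Hence
\begin{equation}\label{eq:energy}
D(\rho y)-D(y)\le C(1+\cN(X))+p\sum_z\ell(z)\int_{\rho yw(z)}^{y_0}A(t,z)^{p-1}I(t)\,dt.
\end{equation}
Let $y_n=\rho^ny_0$, and for $n\ge1$ define
\[
\alpha_n^p=\sum_z\ell(z)\int_{y_nw(z)}^{y_{n-1}w(z)}A(t,z)^p\,dt,\qquad\sigma_n^p=\sum_z\ell(z)\int_{y_nw(z)}^{y_{n-1}w(z)}I(t)^p\,dt.
\]
Suppose $\eps y_{n-1}\ge N(X)$. For each $i\le n$, \eqref{eq:energy} with $y=y_{i-1}$ and H\"older's inequality give
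\[
\alpha_i^p\le C(1+\cN(X))+p\sum_{l=1}^i\alpha_l^{p-1}\sigma_l.
\]
Applying this to the largest of $\alpha_1,\dots,\alpha_n$, we get $\alpha_n\le C(1+\cN(X))^{1/p}+p\sum_{l\le n}\sigma_l$.

Let $\underline w=\min_zw(z)$. Since $A$ and $I$ are decreasing,
\[
y_{n-1}A(y_{n-1},z)^p\le C\alpha_n^p,\qquad\sigma_l\le Cy_l^{1/p}I(y_l\underline w)\le C\int_{y_{l+1}\underline w}^{y_l\underline w}I(t)\,d(t^{1/p}).
\]
We sum the second bound using \eqref{eq:IH}. Given $y\le y_0$, we take $n$ with $y_{n-1}\le y<y_{n-1}/\rho$. With $\delta=\rho^3\min\{\underline w,\eps\}$, the result is
\[
yA(y,z)^p\le C\big[1+\cN(X)+H(I(\delta y))^p\big]\quad\text{whenever }N(X)/\delta\le y\le y_0,
\]
where $C$ does not depend on $X$ or $y$.

Now take $y=LX^{-p}[G(X)^p+\cN(X)]$ with a constant $L\ge p/\delta$. Then $y\to0$ as $X\to\infty$. Since $\cN(X)\ge X^pN(X)/p$, we have $\delta y\ge N(X)$. Since $\delta y\ge u'(c^*(X))$, we have $H(I(\delta y))\le G(X)$. As $G(X)\ge G(1)>0$, it follows that $yA(y,z)^p\le(C/L)\,yX^p$, with $C$ independent of $L$. For large $L$ we get $A(y,z)\le X$, and so $h(X,z)\le y$.
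\end{proof}

\section{Exact asymptotics}\label{app:C}

Here $\BB=\ZZ$, and Assumption~\ref{a:C} and \eqref{eq:J} hold. By Proposition~\ref{prop:order}, $W(a,z)\asymp G(a)$. This already proves the first claim of Theorem~\ref{thm:exact}(ii).

Let $\tau_1=\min\{t\ge1:Z_t=1\}$. The support of $\log\Pi_{\tau_1}$ under $Q_1$ generates the closed group $d\mathbb Z$ in the arithmetic case, and $\mathbb R$ otherwise. In the arithmetic case, splitting an excursion from state 1 at a visit to $z$ shows that under $Q_z$, $\log\Pi_{\tau_1}$ lies in a single coset $d_z+d\mathbb Z$, with $d_1=0$. Conditioning on the first step gives
\begin{equation}\label{eq:phase}
\log R+d_{\hat Z}\in d_Z+d\mathbb Z\quad Q\text{-almost surely}.
\end{equation}
In the nonarithmetic case, set $d=1$ and $d_z=0$. Write $\langle\psi\rangle$ for the mean of a $d$-periodic function $\psi$. If $\psi$ is constant, or if returns are arithmetic and $\psi$ is bounded, measurable, and $d$-periodic, then
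\begin{equation}\label{eq:mean}
\EQ_\pi\int_{\log R}^0\psi(x+d_{\hat Z})\,dx=\mu\langle\psi\rangle.
\end{equation}
Indeed, $\psi-\langle\psi\rangle$ has a periodic primitive, whose contribution vanishes by \eqref{eq:phase} and stationarity.

We use the theorem of Choquet and Deny (1960): if $\varphi$ is bounded and continuous on $\mathbb R$, and $\varphi(x)=\E\varphi(x+\xi)$ for all $x$, then every point of the support of $\xi$ is a period of $\varphi$. Convolution with one-sided kernels extends this to bounded right-continuous $\varphi$.

\begin{lem}\label{lem:profile}
Suppose $G$ is slowly varying and, for all $z$,
\begin{equation}\label{eq:flat}
\int_X^{2X}|\Delta_p(a,z)|\,\frac{da}{a}=o(G(X)^p).
\end{equation}
Then every sequence $X_n\to\infty$ has a subsequence along which
\[
W(X_ne^x,z)/G(X_n)\to U(x+d_z)
\]
for all $z$, at every continuity point of the limit. The \emph{profile} $U$ is right-continuous and $d$-periodic, lies between two fixed positive constants, and has $e^{-x}U(x)$ decreasing. It is constant in the nonarithmetic case. Along the subsequence, $\Phi_j(X_n)/G(X_n)^j\to\mu\langle U^j\rangle$ for $j\in\{1,p\}$.
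\end{lem}

\begin{proof}
The functions $e^{-x}W(X_ne^x,z)/G(X_n)$ decrease in $x$. By Helly's theorem, $W(X_ne^x,z)/G(X_n)$ converges pointwise along a subsequence, say to $U(x,z)$. Since $W\asymp G$ and $G$ is slowly varying, the limit lies between fixed positive constants. Lemma~\ref{lem:harnack} gives $W(X_ne^x,z)/G(X_n)\le C\max\{1,e^x\}$. By dominated convergence,
\[
\Delta_p(X_ne^x,z)/G(X_n)^p\to U(x,z)^p-\EQ_zU(x+\log R,\hat Z)^p.
\]
By \eqref{eq:flat} and Fatou's lemma, the right side is zero for almost every $x$. Replace $U$ by its right-continuous version, which changes it only at its countably many discontinuities. The right side is then zero for every $x$.

Optional stopping gives $U(x,z)^p=\EQ_zU(x+\log\Pi_{\tau_1},1)^p$. For $z=1$, the Choquet--Deny theorem shows that $U:=U(\cdot,1)$ is $d$-periodic, and constant in the nonarithmetic case. For general $z$ we get $U(x,z)=U(x+d_z)$. The last claim follows from \eqref{eq:Phi}, dominated convergence, and \eqref{eq:mean}.
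\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
(i) Here $G$ has a finite positive limit, so $W$ is bounded. By \eqref{eq:small} and \eqref{eq:balp}, $\cE_p$ and $\Gamma_p$ are bounded. Every term in \eqref{eq:Delta} is then absolutely integrable against $da/a$. So Lemma~\ref{lem:profile} applies, and $\Phi_p(\infty)$ exists.

In the nonarithmetic case, each profile is the constant determined by $\mu U^pG(\infty)^p=\Phi_p(\infty)$. Hence $W(a,z)^p\to\Lambda:=\Phi_p(\infty)/\mu>0$.

In the arithmetic case, take $X_n=e^{nd}$. Let $\chi$ be bounded, measurable, and $d$-periodic. By \eqref{eq:phase}, the calculation behind \eqref{eq:Phi} gives
\[
\sum_z\pi(z)\int_0^{X_n}\chi(\log a+d_z)\Delta_p(a,z)\,\frac{da}{a}=\EQ_\pi\int_{\log R}^0\chi(x+d_{\hat Z})W(X_ne^x,\hat Z)^p\,dx.
\]
The left side converges. Along a subsequence with profile $U$, the right side tends to $\mu G(\infty)^p\langle\chi U^p\rangle$ by \eqref{eq:mean}. As $\chi$ is arbitrary, all subsequences have the same profile. Take $\Lambda=G(\infty)^pU^p$.

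\medskip
(ii) The function $f$ is slowly varying, and $H(c)=\int_1^cf(t)\,dt/t$. Hence $H$ is slowly varying and $f=o(H)$ (Bingham et al., 1987, Proposition 1.5.9a). So $c^*$, the inverse of $cH(c)/f(c)$, is regularly varying with index 1, and $c^*(a)=o(a)$. Consequently $G$ and $g:=f\circ c^*$ are slowly varying, $g=o(G)$, and
\begin{equation}\label{eq:dG}
G(\lambda a)-G(a)\sim g(a)\log\lambda\quad\text{for }\lambda>1.
\end{equation}
The function $I$ is regularly varying at zero with index $-1/p$. Thus $W\asymp G$ implies $c(a,z)\asymp c^*(a)$, and so
\begin{equation}\label{eq:equiv}
c(a,z)=o(a),\qquad H(c(a,z))\sim G(a),\qquad f(c(a,z))\sim g(a).
\end{equation}

\emph{Step 1: condition \eqref{eq:flat} holds.} Let $\eps>0$. For large $a$, saving at wealth $(1+\eps)a$ exceeds $a$. So \eqref{eq:E} gives
\begin{equation}\label{eq:hk}
h((1+\eps)a,z)\le k(a,z).
\end{equation}
Therefore
\[
\int_X^{2X}a^p\big[h(a,z)-k(a,z)\big]\frac{da}{a}\le(2X)^ph(X,z)\log(1+\eps)\le C\eps G(X)^p.
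\]
The other terms in \eqref{eq:Delta} contribute $o(G(X)^p)$ by \eqref{eq:small}, \eqref{eq:J}, and \eqref{eq:dec}.

\emph{Step 2: $\langle U\rangle\ge\omega/\mu$ for every profile.} By \eqref{eq:bal1}, \eqref{eq:Gam1}, \eqref{eq:small}, and \eqref{eq:equiv}, we have $\Phi_1(X)\ge(\omega-o(1))G(X)$. Apply Lemma~\ref{lem:profile}.

\emph{Step 3: $\langle U^p\rangle^{1/p}\le\omega/\mu$ for every profile.} Let $\Theta\in(0,\infty)$ be the supremum of $\langle U^p\rangle^{1/p}$ over all profiles. For $j=p$, the integrand in \eqref{eq:Gam} is at most $pA^{p-1}I$. It vanishes unless $S(t,z)<X$. In that case $t\ge k(X,z)\ge h(2X,z)$ by \eqref{eq:hk}, so $A(t,z)\le2X$ and
\[
A(t,z)^{p-1}=(p-1)\int_0^{2X}a^{p-2}\ind_{\{h(a,z)>t\}}\,da.
\]
By Fubini's theorem,
\[
\Gamma_p(X)\le(p-1)\sum_z\ell(z)\int_0^{2X}a^{p-2}\int_0^{\tilde h(a,z)}I(t)\,dt\,da.
\]
Karamata's theorem gives $\int_0^yI(t)\,dt\sim\frac{p}{p-1}\,yI(y)$ as $y\downarrow0$. For large $a$ we have $a^{p-1}hc=v^{1-1/p}W^{p-1}f(c)$. Using \eqref{eq:equiv},
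\[
\Gamma_p(X)\le O(1)+(p+o(1))\sum_z\pi(z)v(z)^{-1/p}\int_1^{2X}W(a,z)^{p-1}g(a)\,\frac{da}{a}.
\]
Put $X_n=e^{nd}$. Every profile satisfies $\langle U^{p-1}\rangle\le\Theta^{p-1}$ by Jensen's inequality. Arguing along subsequences with Lemma~\ref{lem:profile}, and then using \eqref{eq:dG}, we get
\begin{align*}
p\int_{X_n}^{X_{n+1}}W(a,z)^{p-1}g(a)\,\frac{da}{a}&\le(\Theta^{p-1}+o(1))\,p\,d\,G(X_n)^{p-1}g(X_n)\\
&=(\Theta^{p-1}+o(1))\big[G(X_{n+1})^p-G(X_n)^p\big].
\end{align*}
Summing over $n$ gives $\Gamma_p(X)\le(\omega\Theta^{p-1}+o(1))G(X)^p$. By \eqref{eq:balp}, $\Phi_p\le\Gamma_p+O(1)$. So Lemma~\ref{lem:profile} gives $\mu\Theta^p\le\omega\Theta^{p-1}$, as claimed.

Steps 2 and 3 force equality in $\langle U\rangle\le\langle U^p\rangle^{1/p}$. Since $p>1$, every profile is the constant $\omega/\mu$. Thus $h(a,z)/u'(c^*(a))\to v(z)(\omega/\mu)^p$. Regular variation of $I$ gives $c(a,z)\sim\kappa(z)c^*(a)$.

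\medskip
(iii) By convexity, $r(K(1-\gamma))<1$, so $x^*$ is finite. Since $J$ is decreasing, \eqref{eq:J} gives $J(a)=O(a^{-p})=o(u'(a))$. On the event $Ra>1$, Potter's bound gives $u'(Ra+Y)/u'(a)\le C\max\{1,R^{-p}\}$ for $a\ge1$. Hence \eqref{eq:B} holds by dominated convergence, and Theorem~\ref{thm:lin} applies.
\end{proof}

\section{Reducible matrices and CRRA utility}\label{app:D}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
(i) Since $c(a,z)\to\infty$, it suffices to show that $-\log h(a,z)/\log a\to\min\{\gamma,p(z)\}$. By convexity, $r(K_j(1-\theta))$ is less than 1 for $0\le\theta<p_j$ and greater than 1 for $\theta>p_j$.

Let $0<\theta<\theta'<\min\{\gamma,p(z)\}$, and let $\BB$ be the set of states reachable from $z$. On $\BB$, the matrices $K(1-\theta)$ and $K(1-\theta')$ are finite with spectral radius below 1. So $J_{z'}(a)=O(a^{-\theta'})$ for $z'\in\BB$, and there is a positive vector $w$ with $K(1-\theta)w<w$ on $\BB$. Let $\phi(a,z')=w(z')a^{-\theta}$ for $a>1$, and $\phi(a,z')=w(z')u'(a)/u'(1)$ for $a\le1$. Then
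\[
\E_{z'}\beta R\phi(Rs+Y,\hat Z)\le(K(1-\theta)w)(z')\,s^{-\theta}+CJ_{z'}(s).
\]
Lemma~\ref{lem:comp} applies with small $\eps$ and gives $h(a,z)=O(a^{-\theta})$.

For the opposite bound, $h\ge u'$ settles the case $p(z)\ge\gamma$. Otherwise take a block $j$ reachable from $z$ with $p_j=p(z)$, and let $\theta>p_j$. Replace $\beta$ by $\beta'=\beta\ind_{\{1/n\le R\le n,\ Y\le n\}}$, and let $K_j'$ be the resulting block. For large $n$, it is irreducible and $r(K_j'(1-\theta))>1$, by monotone convergence. By continuity, $r(K'_j(1-p'))=1$ for some $p'\in(1,\theta)$. The proof of Lemma~\ref{lem:harnack} uses the Euler equation only through $h\ge k$ and Lemma~\ref{lem:basic}(iii), and the inequality $h\ge k$ survives when $\beta$ is lowered in the definition of $k$. So that proof applies with $(\beta',p')$. It gives $h(a,z')\ge a^{-p'}/C$ on block $j$ for $a\ge1$. By Lemma~\ref{lem:basic}(iii), the same bound holds at $z$.

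\medskip
(ii) For a state $z'$ reachable from $z$, let $n(z')$ be the largest number of critical blocks on a path from $z'$. Put $\nu=\gamma$ if $p=\gamma$, and $\nu=0$ otherwise. We show that
\begin{equation}\label{eq:claim}
h(a,z')\asymp a^{-p}(\log a)^{n(z')-1+\nu}\quad\text{if }n(z')\ge1,
\end{equation}
which is the assertion because $c=h^{-1/\gamma}$.

The spectral radii are continuous in $\theta\in[0,\gamma]$. So every reachable noncritical block has $r(K_j(1-p))<1$. Suppose $n(z')=0$. If $p<\gamma$, then $p(z')>p$, and (i) gives $h(a,z')=O(a^{-\theta})$ for some $\theta>p$. If $p=\gamma$, then $x^*(z')<\infty$, and \eqref{eq:MT} gives $h(a,z')=O(a^{-\gamma})$.

We prove \eqref{eq:claim} by induction over blocks. Let $\BB$ be a block on which $n(\cdot)=n'\ge1$, and assume \eqref{eq:claim} for all other blocks reachable from $\BB$. Call $z''\notin\BB$ a \emph{successor} if $K_{z'z''}(1)>0$ for some $z'\in\BB$. By Lemma~\ref{lem:basic}(iv), $h(Ra+Y,z'')\le\max\{1,R^{-\gamma}\}h(a,z'')$. Together with Lemma~\ref{lem:basic}(iii), this gives
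\begin{equation}\label{eq:inflow}
\max_{z'\in\BB}\E_{z'}\big[\beta Rh(Ra+Y,\hat Z);\hat Z\notin\BB\big]\asymp\max_{z''\text{ successor}}h(a,z''),
\end{equation}
where both sides are zero if there is no successor.

Suppose $\BB$ is critical. The moment condition holds, by finiteness of $K(1-\gamma)$ if $p<\gamma$ and by hypothesis if $p=\gamma$. By \eqref{eq:Jcrra}, the first term of $N_{z'}$ is integrable against $a^{p-1}da$. If $n'\ge2$, the largest value of $n(\cdot)$ among successors is $n'-1$, so \eqref{eq:inflow} gives $\cN(a)\asymp(\log a)^{n'-1+\nu}$. If $n'=1$, it gives $\cN(a)=O((\log a)^\nu)$. Since $G(a)^p\asymp(\log a)^\nu$, Proposition~\ref{prop:order} yields \eqref{eq:claim}.

Suppose $\BB$ is not critical. Then the largest value of $n(\cdot)$ among successors is $n'$, and Lemma~\ref{lem:basic}(iii) gives the lower bound. For the upper bound, take $w>0$ with $K_\BB(1-p)w<w$, and put
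\[
\psi(a)=a^{-\gamma}+a^{-p}\big(\log(L+a)\big)^{n'-1+\nu}.
\]
For large $L$, $\psi$ is decreasing. Moreover, $\psi(Rs)/\psi(s)\le\max\{1,R^{-\gamma}\}$, and this ratio tends to $R^{-p}$ as $s\to\infty$. By dominated convergence and \eqref{eq:inflow}, Lemma~\ref{lem:comp} applies to $\phi(a,z')=w(z')\psi(a)$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crra}]
(i) By continuity, $r(K(1-p))=1$ for some $p\in(1,\gamma)$. The logarithmic moment is finite because $K(1-\gamma)$ is finite. Condition \eqref{eq:J} follows from \eqref{eq:Jcrra}, and $H(\infty)<\infty$. So Theorem~\ref{thm:exact}(i) applies. In the arithmetic case, $e^{-px}\Lambda(x)$ is decreasing, and $e^{(\gamma-p)x}\Lambda(x)$ is increasing by Lemma~\ref{lem:basic}(iv). Hence $\Lambda$ is continuous. Monotone functions that converge to a continuous limit do so uniformly on $[0,d]$, which gives the stated equivalence.

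(ii) Integrating \eqref{eq:Jcrra} gives
\begin{equation}\label{eq:Jm}
\int_1^Xa^{\gamma-1}J(a)\,da\le m(\log X),
\end{equation}
so \eqref{eq:J} holds with $p=\gamma$. Here $H(c)=\log c$ and $c^*(a)\sim a/\log a$. Apply Theorem~\ref{thm:exact}(ii).

(iii) We use the balance equations and Lemma~\ref{lem:terms} with $\BB=\ZZ$ and $p=\gamma$. These do not require the moment condition. By Lemma~\ref{lem:basic}(iii) and (iv), $W(a,z)$ is increasing in $a$ and comparable to $\bar W(a)$ for $a\ge1$. For large $a$, $W(a,z)=v(z)^{-1/p}a/c(a,z)$. Write $x=\log X$ and $w(x)=\bar W(X)$. We must show that $w(x)\asymp x/m(x)$. Note that $m$ is increasing, $m(x)=O(x)$, and $m(x)\asymp\EQ_\pi\min\{\log^+(1/R),x\}$.

\emph{Lower bound.} By \eqref{eq:Phi}, $\Phi_1(X)\le Cw(x)m(x)$. By \eqref{eq:logY},
\[
\int_1^Xq(b)\,\frac{db}{b}\le1+\EQ_\pi\min\{\log^+Y,x\}\le Cm(x),
\]
so \eqref{eq:inc} gives $\cE_1(X)\le Cw(x)m(x)$. Then \eqref{eq:bal1} and \eqref{eq:Gam1} give $\log c(X,z)\le Cw(x)m(x)$. Since $x=\log c(X,z)+\log(X/c(X,z))$ and $X/c(X,z)\le Cw(x)$, we get $x\le Cw(x)m(x)$.

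\emph{Upper bound.} Let $s=a-c(a,z)$. If $s>0$, then Lemma~\ref{lem:basic}(iv) and \eqref{eq:E} give
\[
a\,k(a,z)^{1/p}\ge s\,k(s,z)^{1/p}\ge a/c(a,z)-1.
\]
The outer inequality is trivial if $s=0$. Hence $W-V\le C$ for large $a$, and $\Gamma_p(X)\le Cx\,w(x)^{p-1}$. By \eqref{eq:Jm}, $\cN(X)\le Cx$. For $1\le T\le x$, \eqref{eq:Phi} gives
\[
\Phi_p(X)\ge C^{-1}m(T)w(x-T)^p-Cw(x)^p.
\]
So \eqref{eq:balp} implies, for large $x$ and with $C$ independent of $T$,
\begin{equation}\label{eq:rec}
m(T)\,w(x-T)^p\le C\big[w(x)^p+x\,w(x)^{p-1}\big].
\end{equation}
First fix a large $T$. Since $m(\infty)=\infty$, \eqref{eq:rec} gives $w(x)^p\le\frac12w(x+T)^p+(x+T)^p$ for large $x$. By Theorem~\ref{thm:complete}(i), $\log w(x)=o(x)$. Iterating therefore yields $w(x)=O(x)$.

Next take $T=x/2$, and put $\varphi(x)=w(x)m(x)/x$, so that $\varphi(x)=O(x)$. Multiplying \eqref{eq:rec} by $m(x)^{p-1}/x^p$ and using Young's inequality, we get for large $x$
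\[
\varphi(x/2)^p\le C\big[\varphi(x)^p/m(x)+\varphi(x)^{p-1}\big]\le4^{-p}\varphi(x)^p+C.
\]
Iterating gives $\varphi(x)^p\le4^{-pn}\varphi(2^nx)^p+C$ for all $n$. Letting $n\to\infty$ shows that $\varphi$ is bounded.
\end{proof}

\end{document}
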